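# The Murnaghan–Nakayama rule for Schubert polynomials by telescoping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Morrison–Sottile rule for multiplying a Schubert polynomial by a power sum directly from Monk's rule. The proof consists of two telescoping sums and a short induction. It uses no Pieri rule, no Schur functions and no structure theory of Bruhat intervals. The same argument gives the equivariant generalization of Fan, Guo and Xiong. We also include a short proof of Morrison and Sottile's second rule, for the quantum cohomology of the Grassmannian.

## 1. Introduction

Let $S_\infty$ be the group of permutations of $\{1,2,\dots\}$ that move finitely many points. For $v\in S_\infty$, let $\ell(v)$ be its number of inversions and $\mathfrak S_v$ its Schubert polynomial. We call $v(a)$ the *entry* of $v$ in *position* $a$. The product $v\cdot(a,b)$ is obtained from $v$ by exchanging the entries in positions $a$ and $b$.

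The *$k$-Bruhat order* $<_k$ is generated by the covers $v\lessdot_k v\cdot(a,b)$, where $a\le k<b$ and $\ell(v\cdot(a,b))=\ell(v)+1$. For fixed $k$, put
$$\operatorname{ht}(\eta)=\#\{a\le k:\eta(a)\ne a\}.$$

**Theorem 1** (Morrison–Sottile [MS, Theorem 1]). *For all $k,r\ge1$ and $w\in S_\infty$,*
$$(x_1^r+\dots+x_k^r)\,\mathfrak S_w=\sum_\eta(-1)^{\operatorname{ht}(\eta)+1}\,\mathfrak S_{w\eta},$$
*where the sum is over all $(r+1)$-cycles $\eta$ with $w<_k w\eta$ and $\ell(w\eta)=\ell(w)+r$.*

### Previous proofs

The rule first appeared in Morrison's conference abstract [Mo]. I have not seen the full text of that abstract, and compare with its expanded version [MS]. The proof in [MS] uses Monk's rule to restrict attention to cycles. It then finds their coefficients from three further results:

1. the expansion of a power sum as an alternating sum of hook Schur functions;
2. Sottile's rule for multiplying by a hook Schur polynomial [So, Theorem 8], which rests on his Pieri rule;
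3. Bergeron and Sottile's theorem that the interval of a minimal cycle has exactly one peakless chain [BS02, Lemma 6.7], which builds on their theory of $k$-Bruhat intervals [BS98].

Benedetti, Bergeron, Colmenarejo, Saliola and Sottile [BBCSS, §2] gave another proof. It uses the same three results, together with a count of the peakless chains for all minimal permutations.

Fan, Guo and Xiong [FGX] extended both the hook rule and Theorem 1 to equivariant Chern–Schwartz–MacPherson (CSM) classes. They prove the nonequivariant formulas first and lift them by rigidity theorems. Lee [Le] gave an affine rule, in terms of trees, building on the work of Mészáros, Panova and Postnikov [MPP] in the Fomin–Kirillov algebra.

### What is new

Our contribution is a proof of Theorem 1 that uses none of results 1–3. The main observation is that, for an $(r+1)$-cycle $\eta$ with $\ell(w\eta)=\ell(w)+r$, the coefficient of $\mathfrak S_{w\eta}$ in $x_i^r\mathfrak S_w$ is
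$$F(i-1)-F(i)$$
for an explicit product $F$ of factors $0,\pm1$. The sum over $i\le k$ collapses to $-F(k)$. This one number gives the sign, the absence of multiplicities and the condition $w<_k w\eta$.

Two auxiliary facts in the proof have precedents. Both are proved from scratch below.

- The cancellation in Step 1 is the cyclic relation of Fomin and Kirillov [FK, Lemma 7.2]. It has been used to discard repeated indices by Postnikov [Po] and Lee [Le, §4.1]; see also Samuel [Sa, §3]. It is left implicit in [MS].
- The inequalities in Step 3 are part of Bergeron and Sottile's characterization of the $k$-Bruhat order [BS98, Theorem A]. The order generated by the "$k$-steps" of Step 3 is studied in [FGX].

Section 2 contains the entire proof of Theorem 1. Section 3 shows that the same proof gives the equivariant rule of [FGX], with no rigidity theorem. Section 4 treats the second theorem of [MS].

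## 2. Proof of Theorem 1

We use two standard facts. First, for $a<b$, we have $\ell(v\cdot(a,b))>\ell(v)$ if and only if $v(a)<v(b)$. Second, Monk's rule [Mon], [Ma91, Chapter IV] states that
$$(x_1+\dots+x_k)\,\mathfrak S_v=\sum_{v\lessdot_k v'}\mathfrak S_{v'}.$$
Subtracting the case $k=i-1$ from the case $k=i$ gives
$$x_i\,\mathfrak S_v=\sum_{b\,:\ \ell(v\cdot(i,b))=\ell(v)+1}\operatorname{sgn}(b-i)\,\mathfrak S_{v\cdot(i,b)}. \tag{1}$$
In particular, only permutations of length $\ell(w)+r$ occur in $x_i^r\mathfrak S_w$. Fix $u$ of that length and put $\eta=w^{-1}u$. Let $N_i$ be the coefficient of $\mathfrak S_u$ in $x_i^r\mathfrak S_w$. We must compute $N_1+\dots+N_k$.

Write $[A]=1$ if the statement $A$ is true, and $[A]=0$ otherwise. For fixed $i$, a *walk* is a word $b_1\cdots b_r$ in positive integers different from $i$ such that
$$w\cdot(i,b_1)\cdots(i,b_r)=u.$$
We view it as a sequence of $r$ exchanges, starting from $w$. If the exchange $(i,b)$ changes the entry in position $b$ from $\alpha$ to $\beta$, give it the weight
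$$\varepsilon_b(\alpha,\beta)=[b>i]-[\beta>\alpha].$$
This equals $\operatorname{sgn}(b-i)$ if the exchange increases the length, and $0$ otherwise. The weight of a walk is the product of the weights of its exchanges.

If all $r$ exchanges increase the length, then each increases it by exactly one, because $\ell(u)=\ell(w)+r$. So the walks of nonzero weight are exactly the finitely many terms $\pm\mathfrak S_u$ obtained by applying (1) $r$ times. Hence **$N_i$ is the total weight of all walks.**

### Step 1. Walks with a repeated letter cancel

For $t\notin\{\alpha,\beta\}$ we have
$$\varepsilon_b(\alpha,t)\,\varepsilon_b(t,\beta)=\varepsilon_b(\alpha,\beta)\,\bigl([\alpha>t]-[\beta>t]\bigr). \tag{2}$$
Indeed, both sides equal $[\alpha>t>\beta]$ if $b>i$, and both equal $[\alpha<t<\beta]$ if $b<i$.

Cutting at the first repetition, write a walk with a repeated letter uniquely as
$$P\;c_1c_2\cdots c_mc_1\;Q,$$
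where $m\geq 1$ and the letters of $Pc_1\cdots c_m$ are distinct. Read subscripts modulo $m$, and group together the $m$ words
$$P\;c_jc_{j+1}\cdots c_{j+m}\;Q\qquad(j=1,\dots,m).$$
Each of these words determines the same group, so distinct groups are disjoint.

Let $v$ be the permutation reached after $P$, and put $t=v(i)$ and $\alpha_l=v(c_l)$. The segment $c_j\cdots c_{j+m}$ acts on $v$ as follows:

- the entry in position $c_j$ changes twice, $\alpha_j\to t\to\alpha_{j-1}$;
- the entry in each other position $c_l$ changes once, $\alpha_l\to\alpha_{l-1}$;
- the entry $t$ returns to position $i$.

The resulting permutation does not depend on $j$. So all $m$ words are walks, and $P$ and $Q$ contribute the same weight to each. By (2), the middle segment has weight
$$\bigl([\alpha_j>t]-[\alpha_{j-1}>t]\bigr)\prod_{l=1}^m\varepsilon_{c_l}(\alpha_l,\alpha_{l-1}).$$
The sum over $j$ telescopes to $0$.

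### Step 2. The remaining walks telescope over $i$

If $b_1,\dots,b_r$ are distinct, then $(i,b_1)\cdots(i,b_r)$ is the $(r+1)$-cycle
$$i\mapsto b_r\mapsto b_{r-1}\mapsto\dots\mapsto b_1\mapsto i.$$
So every $N_i$ is zero unless $\eta$ is an $(r+1)$-cycle. Suppose that it is one, and let $M$ be the set of points it moves. Define
$$F(j)=\prod_{b\in M}\bigl([b>j]-[u(b)>w(b)]\bigr)\qquad(j\ge0).$$
We claim that
$$N_i=F(i-1)-F(i). \tag{3}$$

If $i\notin M$, there is no walk with distinct letters, and both sides are $0$. If $i\in M$, there is exactly one such walk, obtained by reading the cycle backwards from $i$. It changes the entry in each position $b\in M\setminus\{i\}$ once, from $w(b)$ to $u(b)$. Therefore
$$N_i=\prod_{b\in M\setminus\{i\}}\bigl([b>i]-[u(b)>w(b)]\bigr).$$
The products $F(i-1)$ and $F(i)$ share all these factors. Their remaining factor, for $b=i$, is larger by $1$ in $F(i-1)$. This proves (3).

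Since $u\ne w$, some $b\in M$ has $u(b)>w(b)$, and so $F(0)=0$. Summing (3) gives
$$N_1+\dots+N_k=-F(k).$$
The factors of $F(k)$ are $-[u(b)>w(b)]$ for $b\le k$, and $[u(b)<w(b)]$ for $b>k$. Thus $-F(k)=(-1)^{\operatorname{ht}(\eta)+1}$ if
$$w(a)\le u(a)\ \text{ for all }a\le k,\qquad w(b)\ge u(b)\ \text{ for all }b>k, \tag{$*$}$$
and $F(k)=0$ otherwise.

### Step 3. Condition $(*)$ is equivalent to $w<_k u$

Call $v\to v\cdot(a,b)$ a *$k$-step* if $a\le k<b$ and $v(a)<v(b)$. It raises the entry in position $a$ and lowers the entry in position $b$. So $(*)$ holds whenever a sequence of $k$-steps leads from $w$ to $u$, and in particular whenever $w<_k u$.

**Lemma.** *Let $w,u$ be any permutations satisfying $(*)$ such that $\eta=w^{-1}u$ is an $(r+1)$-cycle. Then some sequence of $r$ $k$-steps leads from $w$ to $u$.*

*Proof.* We use induction on $r$, regarding the identity as a $1$-cycle. The case $r=0$ is trivial.

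Let $r\ge1$. From $w$ to $u$ some entry rises and some entry falls, so by $(*)$ the cycle $\eta$ contains a point $\le k$ and a point $>k$. Hence there is $a\le k$ with $b=\eta(a)>k$. Then $u(a)=w(b)$, and by $(*)$ this number exceeds both $w(a)$ and $u(b)$. Consequently
$$w\to w'=w\cdot(a,b)\qquad\text{and}\qquad u'=u\cdot(a,b)\to u$$
are both $k$-steps. Moreover, $w'^{-1}u=(a,b)\cdot\eta$ and $w^{-1}u'=\eta\cdot(a,b)$ are $r$-cycles, obtained by deleting $a$ and $b$, respectively, from $\eta$.

- If $w(a)\ge u(b)$, then the pair $(w',u)$ satisfies $(*)$, since $w'(a)=u(a)$ and $w'(b)=w(a)\ge u(b)$.
- If $w(a)<u(b)$, then the pair $(w,u')$ satisfies $(*)$, since $u'(a)=u(b)>w(a)$ and $u'(b)=w(b)$.

In either case, apply the induction hypothesis to that pair and add the remaining $k$-step. ∎

Every $k$-step increases the length. As $\ell(u)=\ell(w)+r$, the $r$ steps given by the lemma are all covers. Thus $(*)$ implies $w<_k u$, and Theorem 1 is proved. ∎

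### Two examples

*The cancellation in Step 1.* Take $w=123$, $u=321$, $i=2$ and $r=3$. The walks of nonzero weight are $1\,3\,1$ and $3\,1\,3$, that is,
$$123\to213\to231\to321\qquad\text{and}\qquad123\to132\to312\to321.$$
They form one group and have weights $+1$ and $-1$.

*The telescoping in Step 2.* Take $w=34165278$, $u=35671248$ and $r=4$, as in the example in [MS]. The entries rise in positions $2,3,4$ and fall in positions $5,7$. So $F(4)=-1$, and $F(j)=0$ for $j\neq4$. By (3), $N_4=1$, $N_5=-1$ and all other $N_i$ vanish. Hence $\mathfrak S_u$ occurs in $(x_1^4+\dots+x_k^4)\mathfrak S_w$ only for $k=4$, and then with coefficient $+1$.

## 3. The equivariant rule

For $v\in S_n$, let $C_v$ be the torus-equivariant CSM class of the Schubert cell of $v$, in the conventions of [FGX]. Write $y_1,\dots,y_n$ for the equivariant parameters. We need only the Chevalley formula of Aluffi, Mihalcea, Schürmann and Su (see [MNS, Theorem 4.2]):
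$$(x_1+\dots+x_k)\,C_v=(y_{v(1)}+\dots+y_{v(k)})\,C_v+\sum_{k\text{-steps }v\to v'\text{ in }S_n}C_{v'}. \tag{4}$$
As usual, $p_r$, $h_r$ and $e_r$ denote the power sum, complete and elementary symmetric polynomials.

**Theorem 2** (Fan–Guo–Xiong [FGX]). *For $w\in S_n$, $1\le k\le n$ and $r\ge1$,*
$$p_r(x_1,\dots,x_k)\,C_w=p_r(y_{w(1)},\dots,y_{w(k)})\,C_w+\sum_{m=1}^r\sum_\eta(-1)^{\operatorname{ht}(\eta)+1}\,h_{r-m}\bigl(y_{w(b)}:\eta(b)\ne b\bigr)\,C_{w\eta}.$$
*The inner sum is over the $(m+1)$-cycles $\eta\in S_n$ such that a sequence of $k$-steps leads from $w$ to $w\eta$.*

*Proof.* Taking differences in (4) gives
$$x_iC_v=y_{v(i)}C_v+\sum_{b\le n,\ b\ne i}\varepsilon_b\bigl(v(b),v(i)\bigr)\,C_{v\cdot(i,b)}.$$
So each multiplication by $x_i$ either makes an exchange, or stays at $v$ and contributes the factor $y_{v(i)}$. Hence $x_i^rC_w$ is a sum over walks $w=v_0\to\dots\to v_m$ with $0\le m\le r$ and arbitrary endpoint. Each walk contributes its weight times
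$$h_{r-m}(y_{v_0(i)},\dots,y_{v_m(i)})\,C_{v_m}.$$
The walks with $m=0$, summed over $i\le k$, give the first term of the theorem.

Now fix $m\ge1$ and the endpoint $w\eta$. The weight computations in Steps 1 and 2 made no use of lengths, so we need only follow the extra factor $h_{r-m}$.

Within a group in Step 1, the same entries pass through position $i$, in different orders. The extra factor is therefore constant on the group, and the group still cancels. For the walk in Step 2, the entries passing through position $i$ are the $w(b)$ with $b\in M$, whichever $i\in M$ is chosen. Summing over $i\le k$ therefore gives
$$-F(k)\,h_{r-m}(y_{w(b)}:b\in M)$$
if $\eta$ is an $(m+1)$-cycle, and $0$ otherwise. The value of $F(k)$ was found in Step 2. By Step 3, condition $(*)$ holds exactly when a sequence of $k$-steps leads from $w$ to $w\eta$. ∎

## 4. The quantum rule for the Grassmannian

Let $1\le k<n$, and let $\Box$ be the $k\times(n-k)$ rectangle. Let $\Lambda_k$ be the ring of symmetric polynomials in $x_1,\dots,x_k$ over $\mathbb Q$. As in [MS], we use the presentation [ST]
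$$qH^*(\mathrm{Gr}(k,n))=\Lambda_k[q]\big/\bigl(h_{n-k+1},\dots,h_{n-1},\ h_n+(-1)^kq\bigr).$$
By Bertram's theorem [Be], the Schur polynomial $s_\lambda$ maps to the Schubert class $\sigma_\lambda$ for $\lambda\subseteq\Box$. The height $\operatorname{ht}$ of a rim hook is its number of rows.

**Theorem 3** (Morrison–Sottile [MS, Theorem 2]). *For $1\le r<n$ and $\lambda\subseteq\Box$,*
$$p_r*\sigma_\lambda=\sum_\mu(-1)^{\operatorname{ht}(\mu/\lambda)+1}\sigma_\mu-(-1)^kq\sum_\nu(-1)^{\operatorname{ht}(\lambda/\nu)+1}\sigma_\nu.$$
*The first sum is over $\mu\subseteq\Box$ with $\mu/\lambda$ a rim hook of size $r$. The second is over $\nu\subseteq\lambda$ with $\lambda/\nu$ a rim hook of size $n-r$.*

The proof in [MS] applies the $n$-core reduction of [BCF] to the classical rule, and then analyses how rim hooks overlap. That analysis disappears if one reduces modulo $n$ before passing to Young diagrams. The ingredients below are classical: the alternant proof of the Murnaghan–Nakayama rule [Ma95, I.3, Example 11], and the periodicity behind [BCF], which we reprove.

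*Proof.* For $\gamma\in\mathbb Z_{\ge0}^k$, put
$$D(\gamma)=\frac{\det(x_j^{\gamma_i})}{\det(x_j^{k-i})}=\det(h_{\gamma_i-k+j}),$$
where $h_m=0$ for $m<0$. The second equality is the Jacobi–Trudi identity [Ma95, I.3]. The function $D$ is alternating in $\gamma$. If $\delta_i$ is the $i$th unit vector, expanding the numerator gives
$$p_r\,D(\gamma)=\sum_{i=1}^kD(\gamma+r\delta_i).$$

Put $z=-(-1)^kq$. In the quotient ring, $h_{m+n}=zh_m$ for all $m\ge1-k$. For $1-k\le m\le0$ these are the defining relations. For $m\ge1$ they follow by induction from $h_m=\sum_{j=1}^k(-1)^{j-1}e_jh_{m-j}$. Applying this to row $i$ of the Jacobi–Trudi determinant gives $D(\gamma+n\delta_i)=zD(\gamma)$ in the quotient.

Now take $\gamma_i=\lambda_i+k-i$, so that $D(\gamma)=s_\lambda$. This encoding identifies the partitions in $\Box$ with the $k$-subsets of $\{0,\dots,n-1\}$. We obtain
$$p_r*\sigma_\lambda=\sum_{i:\ \gamma_i+r<n}D(\gamma+r\delta_i)\;+\;z\sum_{i:\ \gamma_i\ge n-r}D\bigl(\gamma-(n-r)\delta_i\bigr). \tag{5}$$

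Terms with two equal coordinates vanish. Suppose that increasing $\gamma_i$ by $s>0$ leaves the coordinates distinct, and that sorting them in decreasing order moves the new coordinate to place $j\le i$. Then rows $j,\dots,i$ of $\lambda$ are replaced by
$$\lambda_i+s-(i-j),\quad\lambda_j+1,\quad\dots,\quad\lambda_{i-1}+1.$$
This is exactly the addition of a rim hook of size $s$ occupying those rows, and each such addition arises once. The sign of the sorting is $(-1)^{i-j}=(-1)^{\operatorname{ht}+1}$. Read backwards, decreasing a coordinate by $s$ removes a rim hook of size $s$, with the same sign rule. The two sums in (5) are therefore the two sums in the theorem. ∎

## References

[BBCSS] C. Benedetti, N. Bergeron, L. Colmenarejo, F. Saliola and F. Sottile, *A quantum Murnaghan–Nakayama rule for the flag manifold*, Algebr. Comb. 8 (2025), 619–653; arXiv:2406.05311.

[BCF] A. Bertram, I. Ciocan-Fontanine and W. Fulton, *Quantum multiplication of Schur polynomials*, J. Algebra 219 (1999), 728–746.

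[Be] A. Bertram, *Quantum Schubert calculus*, Adv. Math. 128 (1997), 289–305.

[BS98] N. Bergeron and F. Sottile, *Schubert polynomials, the Bruhat order, and the geometry of flag manifolds*, Duke Math. J. 95 (1998), 373–423.

[BS02] N. Bergeron and F. Sottile, *Skew Schubert functions and the Pieri formula for flag manifolds*, Trans. Amer. Math. Soc. 354 (2002), 651–673.

[FGX] N. J. Y. Fan, P. L. Guo and R. Xiong, *Pieri and Murnaghan–Nakayama type rules for Chern classes of Schubert cells*, arXiv:2211.06802.

[FK] S. Fomin and A. N. Kirillov, *Quadratic algebras, Dunkl elements, and Schubert calculus*, in Advances in Geometry, Progr. Math. 172, Birkhäuser, 1999, 147–182.

[Le] S. J. Lee, *Combinatorial description of the cohomology of the affine flag variety*, arXiv:1506.02390.

[Ma91] I. G. Macdonald, *Notes on Schubert Polynomials*, LaCIM, Montréal, 1991.

[Ma95] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

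[MNS] L. C. Mihalcea, H. Naruse and C. Su, *Hook formulae from Segre–MacPherson classes*, arXiv:2203.16461.

[Mo] A. Morrison, *A Murgnahan–Nakayama rule for Schubert polynomials* [sic], FPSAC 2014, DMTCS Proc. AT (2014), 525–536.

[Mon] D. Monk, *The geometry of flag manifolds*, Proc. London Math. Soc. (3) 9 (1959), 253–286.

[MPP] K. Mészáros, G. Panova and A. Postnikov, *Schur times Schubert via the Fomin–Kirillov algebra*, Electron. J. Combin. 21(1) (2014), P1.39.

[MS] A. Morrison and F. Sottile, *Two Murnaghan–Nakayama rules in Schubert calculus*, Ann. Comb. 22 (2018), 363–375; arXiv:1507.06569.

[Po] A. Postnikov, *On a quantum version of Pieri's formula*, in Advances in Geometry, Progr. Math. 172, Birkhäuser, 1999, 371–383.

[Sa] M. J. Samuel, *Complexity bounds for classical and quantum Schubert multiplication*, arXiv:2611.14743.

[So] F. Sottile, *Pieri's formula for flag manifolds and Schubert polynomials*, Ann. Inst. Fourier 46 (1996), 89–110.

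[ST] B. Siebert and G. Tian, *On quantum cohomology rings of Fano manifolds and a formula of Vafa and Intriligator*, Asian J. Math. 1 (1997), 679–695.
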